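\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\setR}{\mathbb R}
\newcommand{\setT}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iot}{\int_{\Omega_{\eta(t)}}}
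\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A Newtonian fluid and a wall without bending or tension]{Global weak solutions for an incompressible, Newtonian fluid interacting with an elastic wall without bending or tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier--Stokes equations in a symmetric channel whose walls move transversally and obey the independent ring law. This law is what remains of Koiter's shell model when bending is neglected. It contains no spatial derivative and no damping, so the energy gives no regularity of the fluid domain. We show that weak solutions exist for all times, for arbitrary velocities of finite energy and arbitrary bounded, lower semicontinuous initial walls, regardless of contact. The velocity belongs to $L^1_tL^\infty_x$, and the no-slip condition holds at every point of the wall. The proof rests on a bound for the singular values of the shape derivative of the inverse Stokes operator which is independent of the slope of the wall.
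\end{abstract}

\maketitle

\section{Introduction}

The large-data theory for viscous fluids bounded by a thin elastic structure has advanced by removing smoothing terms from the structure. Weak solutions were constructed for a damped plate in \cite{CDEG}, for an undamped plate in \cite{Gr}, and for a linearly elastic Koiter shell by Lengeler and R\r u\v zi\v cka \cite{LR}. A symmetric planar channel is treated in \cite{MC}, nonlinear shells in \cite{MS}, and unrestricted planar deformations in \cite{KSS}. For beams, weak solutions allowing contact were obtained in \cite{CGH}, and global strong solutions in \cite{GH} with damping and in \cite{Liu} without it. See also \cite{BMSS} for shells, and \cite{GHL} for local strong solutions when the wall has tension only. In all of these works the elastic energy controls at least one derivative of the displacement, and with it the fluid domain. Without such control, global weak solutions are known if there is a viscous fluid on both sides of a passive interface \cite{Lions}. To our knowledge there is no such result for large data when the Navier--Stokes equations are posed on one side of a free boundary whose regularity is not controlled by the energy. In the present paper we prove one. We remove all derivatives from the wall equation and show that the viscosity of the fluid alone controls the domain, through an a-priori estimate which goes beyond the energy. The result is two-dimensional, and the displacement is transverse.

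In Subsections 1.1--1.3 we describe the model and the difficulty. Section 2 contains estimates for the Stokes system in graph domains of arbitrary slope. The main result is stated in Section 3. Its proof consists of an approximation scheme (Subsection 3.1), the new a-priori estimate (Subsection 3.2), a compactness argument (Subsection 3.3), and the passage to the limit (Subsection 3.4). Auxiliary facts are collected in the appendix.

\subsection{The membrane energy}
For a shell of thickness $2\epsilon_0$ and a transverse displacement $\eta$, Koiter's linear energy is the sum of a membrane part of order $\epsilon_0$ and a bending part of order $\epsilon_0^3$. The membrane part equals
\[
\frac{\epsilon_0}2\int\langle C,h\otimes h\rangle\,\eta^2\,dA,
\]
where $C$ is the elasticity tensor and $h$ the second fundamental form; see \cite{LR}. Thus all derivatives of $\eta$ sit in the part of higher order in the thickness. Dropping that part gives the independent ring model, a standard wall law in hemodynamics \cite{QTV,NV}.

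We consider the planar version of this model. Let $\setT:=\setR/\mathbb Z$. From now on $\eta:\setT\to[0,\infty)$ denotes the half-width of the channel, and the elastic energy is
\[
\int_\setT W(x,\eta(x))\,dx .
\]
We assume that $W$ and $W':=\pa_\eta W$ are continuous on $\setT\times[0,\infty)$ and that $|W'(x,\eta)|\le c\,(1+\eta)$. The linear ring law is $W=\frac k2(\eta-R)^2$, and $W=0$ is allowed. We suppress the argument $x$.

\subsection{Statement of the problem}
By symmetry we consider only the upper half of the channel. Let $\Sigma:=\setT\times(0,\infty)$ and
\[
\Omega_\eta:=\{(x,z)\in\Sigma\mid z<\eta(x)\}.
\]
This set is open if and only if $\eta$ is lower semicontinuous. The velocity $\bu=(u_1,u_2)$ and the pressure $\pi$ satisfy
\begin{equation}\label{fluid}
\begin{aligned}
\pa_t\bu+(\bu\cdot\nabla)\bu-\dv(2D\bu-\pi\id)&=\ff&&\text{in }\Omega_{\eta(t)},\\
\dv\bu&=0&&\text{in }\Omega_{\eta(t)},\\
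\bu&=\pa_t\eta\,\be_2&&\text{for }z=\eta(t,x),\\
u_2=0,\quad\pa_zu_1&=0&&\text{for }z=0,
\end{aligned}
\end{equation}
where $D\bu$ is the symmetric gradient. The wall moves according to
\begin{equation}\label{wall}
\pa_t^2\eta+W'(\eta)=g-\be_2\cdot(2D\bu-\pi\id)\big|_{z=\eta}\,(-\pa_x\eta,1)^T,
\end{equation}
and the initial values are
\begin{equation}\label{data}
\eta(0,\cdot)=\eta_0,\qquad\pa_t\eta(0,\cdot)=\eta_1,\qquad\bu(0,\cdot)=\bu_0 .
\end{equation}
We have set the viscosity and both densities equal to $1$. Any other positive values can be treated in the same way.

\subsection{Formal a-priori estimates}\label{formal}
Smooth solutions satisfy $2\int|D\bu|^2=\int|\nabla\bu|^2$, as in \cite{CDEG,LR}. Hence the energy
\[
E(t):=\frac12\iot|\bu|^2+\int_\setT\frac12|\pa_t\eta|^2+W(\eta)\,dx
\]
obeys
\[
\frac{dE}{dt}+\iot|\nabla\bu|^2=\iot\ff\cdot\bu+\int_\setT g\,\pa_t\eta\,dx .
\]
This is far from sufficient, and even compactness of $\eta$ in $L^p$, $p<\infty$, would not help. Let $\eta_n=1$ on $n$ equidistant intervals of length $n^{-2}$, and $\eta_n=2$ elsewhere. Then $\eta_n\to2$ in $L^p$. But the horizontal velocity vanishes on the $n$ teeth of this comb, so bounded dissipation forces it to vanish in the limit for $1<z<2$. In general such a limit does not solve the equations in $\Omega_2$. To rule out combs one has to control the velocity at the tips of the teeth, and $H^1$ does not embed into $L^\infty$.

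We shall prove that
\begin{equation}\label{goal}
\int_0^T\norm{\bu}_{L^\infty(\Omega_{\eta(t)})}+\norm{\nabla\bu}_{L^{2,1}(\Omega_{\eta(t)})}\,dt\le c(T,\text{data}),
\end{equation}
where $L^{2,1}$ is the Lorentz space. The bound resembles the one in \cite{FGT} for three-dimensional Leray solutions, but the obstacle is a different one. Let $K$ be the inverse of the Stokes operator of the coupled system. The motion of the wall transfers energy to high frequencies at a rate governed by $\dot K$. Because of the inertia of the wall, and of thin columns of fluid, this transfer is of the same order as the dissipation. We show that the singular values of $\dot K$ decay like a power, with a constant proportional to $\norm{\nabla\bu}_{L^{2,1}}$. Therefore the transfer cannot be efficient across many consecutive dyadic frequencies, and this yields \eqref{goal}. We can prove the decay only after making the viscosity slightly anisotropic. So we measure frequencies by a combination of anisotropic operators which approximates $K$ to high order. The equations themselves remain isotropic.

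\section{Variable domains}

We write $\norm{\cdot}_p$ and $\norm{\cdot}_{p,q}$ for Lebesgue and Lorentz norms. If $F^*$ is the decreasing rearrangement of $|F|$, we set
\[
[F]_r:=\int_0^{r^2}F^*(s)\,s^{-1/2}\,ds,\qquad\norm{F}_{2,1}:=[F]_\infty .
\]
The properties of these norms which we need are listed in Lemma \ref{lorentz}. For a family $F^1,\dots,F^m$ of functions, $F^\bullet$ is the vector with these components. Thus $|F^\bullet|^2=\sum_i|F^i|^2$.

For $A,H\ge1$ let $\G(A,H)$ be the convex set of all $\eta\in C^\infty(\setT)$ with $0<\eta\le H$ and $\int_\setT\eta\,dx\le A$. \emph{Throughout this section $\eta\in\G(A,H)$, and constants $c$ depend only on $A$.} In particular they are independent of $H$, of $\min\eta$, of the derivatives of $\eta$, and of $m$. We set
\begin{align*}
Y_\eta&:=\{w\in H^1(\Omega_\eta)\mid w=0\text{ for }z=\eta(x)\},\\
V_\eta&:=\{\bphi\in H^1(\Omega_\eta)^2\mid\dv\bphi=0,\ \varphi_1\in Y_\eta,\ \varphi_2=0\text{ for }z=0\},
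\end{align*}
and equip $V_\eta$ with the scalar product $a(\bphi,\bpsi):=\int_{\Omega_\eta}\nabla\bphi:\nabla\bpsi$. We write $\tr\bphi:=\varphi_2(\cdot,\eta)$ and $\curl\bphi:=\pa_x\varphi_2-\pa_z\varphi_1$. Functions on $\Omega_\eta$, including gradients taken in $\Omega_\eta$, are extended by $0$ to $\Sigma$. The component $\varphi_2$ is also extended by $0$ to $z<0$.

\begin{Lemma}\label{curl}
The map $\curl:V_\eta\to L^2(\Omega_\eta)$ is an isometric isomorphism, and
\begin{equation}\label{curlid}
\int_{\Omega_\eta}\nabla\varphi_1\cdot\nabla w=-\int_{\Omega_\eta}\curl\bphi\;\pa_zw\qquad\text{for all }\bphi\in V_\eta,\ w\in Y_\eta .
\end{equation}
\end{Lemma}
\begin{proof}
We have $\int\pa_xw\,\pa_z\varphi_2-\pa_zw\,\pa_x\varphi_2=0$, because on each boundary component one of the functions $w,\varphi_2$ vanishes. Together with $\dv\bphi=0$ this gives \eqref{curlid}. The case $w=\varphi_1$ gives the isometry, since $|\nabla\bphi|^2=(\curl\bphi)^2-2\det\nabla\bphi$.

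Given $\omega\in L^2(\Omega_\eta)$, define $\varphi_1\in Y_\eta$ by \eqref{curlid} with $\omega$ in place of $\curl\bphi$. The field $(\pa_x\varphi_1,\pa_z\varphi_1+\omega)$ is divergence-free and has zero normal component at $z=0$. So it equals $(-\pa_z\varphi_2,\pa_x\varphi_2)$ for a periodic function $\varphi_2$ vanishing at $z=0$. Then $\bphi\in V_\eta$ and $\curl\bphi=\omega$.
\end{proof}

There is no uniform Sobolev inequality in the domains $\Omega_\eta$. The divergence constraint provides a substitute.

\begin{Lemma}\label{sup}
Let $\bphi\in V_\eta$ with $\nabla\bphi\in L^3$. Then $\norm{\bphi}_\infty\le c\,[\nabla\bphi]_1$, and
\[
|\bphi(x,z)-\bphi(x,z')|\le c\,[\nabla\bphi]_r\qquad\text{if }z,z'\in[0,\eta(x)],\ |z-z'|\le r\le1 .
\]
\end{Lemma}
\begin{proof}
The function $\varphi_1$ belongs to $W^{1,3}(\Sigma)$ and vanishes on a vertical half-line starting at height $\min\eta\le A$. So both claims for $\varphi_1$ follow from Lemma \ref{lorentz}(b).

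To treat $\varphi_2$ we fix $(x_0,z_0)\in\overline{\Omega_\eta}$ and regard all functions as periodic in $x\in\setR$. Let $\hat\eta(x)$ be the minimum of $z_0$ and of the values of $\eta$ between $x_0$ and $x$. This Lipschitz function is nondecreasing for $x<x_0$ and nonincreasing for $x>x_0$. Hence there are increasing intervals $I_s=[l_s,r_s]\ni x_0$ of length $s\in(0,1]$ and heights $z_s$ such that $\hat\eta\ge z_s$ in $I_s$ and $\hat\eta\le z_s$ outside. The endpoints are Lipschitz functions of $s$, and $\hat\eta(l_s)=\hat\eta(r_s)=z_s$. Let $\mu(s)$ be the mean of $\varphi_2(\cdot,z_s)$ over $I_s$.

Where $\hat\eta'\ne0$ we have $\hat\eta=\eta$, and thus $\varphi_1(\cdot,\hat\eta)=0$. The divergence theorem in $\{x\in I_s,\ z_s<z<\hat\eta(x)\}$ therefore gives $s\mu(s)=\int_{I_s}\varphi_2(x,\hat\eta(x))\,dx$. Differentiating, we find
\[
s\mu'(s)=r_s'\big(\varphi_2(r_s,z_s)-\mu(s)\big)-l_s'\big(\varphi_2(l_s,z_s)-\mu(s)\big).
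\]
The square $Q_s:=I_s\times(z_s-s,z_s)$ lies below the wall. Let $y\in\{l_s,r_s\}$. We compare the value at the corner $(y,z_s)$ successively with the means over the adjacent vertical side, over $Q_s$, and over the top side. This gives
\[
|\varphi_2(y,z_s)-\mu(s)|\le\int_{z_s-s}^{z_s}|\nabla\varphi_2(y,z)|\,dz+\frac2s\int_{Q_s}|\nabla\varphi_2| .
\]
For $\rho<s<2\rho$ the vertical sides sweep out a subset of $\{x\in I_{2\rho},\ \hat\eta-2\rho<z<\hat\eta\}$, and this set has area $4\rho^2$. Consequently
\[
\int_\rho^{2\rho}|\mu'|\,ds\le\frac c\rho\int_0^{4\rho^2}|\nabla\bphi|^*\,ds .
\]
Summing over $\rho=2^{-i}r$, $i\ge1$, we obtain
\[
|\varphi_2(x_0,z_0)-\mu(r)|\le c\,[\nabla\bphi]_r .
\]
Since $I_1$ is a full period, $\mu(1)=0$ by the divergence theorem. This proves the first claim.

For a second point $(x_0,z_0')$ with $z_0-r\le z_0'\le z_0$ we may use the same intervals, with heights $\min(z_s,z_0')$. The two values of $\mu(r)$ are then means over subsets of $\overline{Q_r}$. By Lemma \ref{lorentz}(b) they differ by at most $c\,[\nabla\bphi]_r$.
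\end{proof}

Next we prove an inequality of Korn type. It is convenient to use the full channel $\widetilde\Omega:=\{(x,z)\in\setR^2\mid|z|<\eta(x)\}$, to which first components are extended evenly and second components oddly. Let $d(P)$ be the distance from $P\in\widetilde\Omega$ to $\pa\widetilde\Omega$; note that $d\le A+1$. The maximal operators $\M$, $\M_3$, $\mathcal S$ are defined in Proposition \ref{classical}. Since $\varphi_1$ vanishes at a boundary point of the disc $B(P,d(P))$, Morrey's inequality gives
\begin{equation}\label{hardy}
\sup_{B(P,d(P))}|\varphi_1^\bullet|\le c\,d(P)\,\M_3(\nabla\varphi_1^\bullet)(P).
\end{equation}

\begin{Lemma}\label{korn}
Let $\bphi^1,\dots,\bphi^m\in V_\eta$ be smooth in $\overline{\Omega_\eta}$, and let $F^i:=(\pa_z\varphi^i_1,\pa_x\varphi^i_2)$. Then $\norm{\nabla\bphi^\bullet}_{4,\infty}\le c\,\norm{F^\bullet}_{4,\infty}$.
\end{Lemma}
\begin{proof}
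We have to estimate $\gamma:=\pa_x\varphi_1=-\pa_z\varphi_2$. In the sense of distributions,
\[
\nabla\gamma=(-\pa_zF_2,\pa_xF_1)\quad\text{in }\widetilde\Omega .
\]
Fix $P=(x_P,z_P)\in\Omega_\eta$ and a nearest point $P_0\in\pa\widetilde\Omega$. By symmetry we may assume that $P_0$ does not lie to the right of $P$. Let $\Delta_r:=\{|z|<x<r\}$, and let $l$ be maximal with $P+\Delta_l\subset\widetilde\Omega$. Then $d(P)/\sqrt2\le l\le A+2$. Moreover, the closure of $P+\Delta_l$ contains a point $P_1\in\pa\widetilde\Omega$ with abscissa $x_P+l$.

Fix $\chi\in C_0^\infty(\Delta_1)$ with integral $1$, and set $\bar\gamma(r):=\int\gamma(P+rY)\,\chi(Y)\,dY$. Integration by parts gives
\[
r\bar\gamma'(r)=\int F(P+rY)\cdot\Psi(Y)\,dY,\qquad\Psi:=\big(-\pa_x(z\chi),\pa_z(x\chi)\big).
\]
The kernel $\Psi$ has mean zero, and $|\gamma^\bullet(P)-\bar\gamma^\bullet(l)|\le\mathcal SF^\bullet(P)$.

Let $U$ be the union of the triangle $P+\Delta_l$ and the disc $B(P,d(P))$. Their intersection contains a fixed fraction of the disc. So Ne\v cas' inequality, applied in each of them, yields
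\[
\norm{\nabla(\varphi_1-\bar\gamma(l)\,x)}_{L^3(U)}\le c\,\norm{F}_{L^3(U)} .
\]
The function $\varphi_1$ vanishes at $P_0$ and $P_1$, whose abscissae differ by at least $l$. Morrey's inequality in the disc and in the triangle now gives
\[
l\,|\bar\gamma(l)|\le c\,l^{1/3}\norm{F}_{L^3(U)} .
\]
Applying this to linear combinations of the $\bphi^i$, we get $|\bar\gamma^\bullet(l)|\le c\,\M_3F^\bullet(P)$. The claim follows from Proposition \ref{classical}.
\end{proof}

Let $\HH_\eta:=L^2(\Omega_\eta)^2\times L^2(\setT)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\norm{\cdot}$. We write its elements as $h=(\bh,h_0)$, $\bh=(h_1,h_2)$. We embed $V_\eta$ into $\HH_\eta$ by $\bphi\mapsto(\bphi,\tr\bphi)$. For $0\le\epsilon\le9$ we define $K^\epsilon_\eta:\HH_\eta\to V_\eta$ by letting $\bphi=K^\epsilon_\eta h$ be the solution of
\begin{equation}\label{stokes}
a(\bphi,\bpsi)+\epsilon\int_{\Omega_\eta}\nabla\varphi_1\cdot\nabla\psi_1=\langle h,\bpsi\rangle\qquad\text{for all }\bpsi\in V_\eta .
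\end{equation}
As an operator in $\HH_\eta$, $K_\eta^\epsilon$ is self-adjoint and nonnegative. The next proof combines the translation method of Savar\'e \cite{Sav} with an argument for orthonormal families in the spirit of Cwikel and Rumin; see \cite{Frank}.

\begin{Proposition}\label{reg}
Let $0<\epsilon\le9$, let $h^1,\dots,h^m$ be orthonormal in $\HH_\eta$, and let $\bphi^i:=K_\eta^\epsilon h^i$. Then
\[
\norm{\nabla\bphi^\bullet}_{4,\infty}\le c\,\epsilon^{-1}H^{1/2}m^{1/4}.
\]
Hence the same bound holds for $\norm{\nabla\bphi^\bullet}_2$, $\norm{\nabla\bphi^\bullet}_3$, and $\norm{\bphi^\bullet}_\infty$.
\end{Proposition}
\begin{proof}
By density we may assume that all $h^i$ are \emph{regular}, meaning that $\bh\in C_0^\infty(\Omega_\eta)^2$ and $h_0\in C^\infty(\setT)$. All functions below are then smooth in $\overline{\Omega_\eta}$.

\emph{Step 1: Reduction to scalar problems.} For $\bpsi\in V_\eta$ we have $\psi_2=-\int_0^z\pa_x\psi_1\,dz'$. Thus $\langle h,\bpsi\rangle=\ell(\psi_1)$, where
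\[
\ell(w):=\int_{\Omega_\eta}h_1w-G\,\pa_xw,\qquad G(x,z):=h_0(x)+\int_z^\infty h_2(x,z')\,dz' .
\]
We use this formula for $G$ in all of $\Sigma$. For $0\le\epsilon\le9$ let $\theta^\epsilon$ be the minimizer in $Y_\eta$ of
\[
J_\epsilon(w):=\frac12\int_{\Omega_\eta}(\pa_xw)^2+(1+\epsilon)(\pa_zw)^2\;+\;\ell(w),
\]
and let $\omega^\epsilon:=\pa_z\theta^\epsilon$. Subtracting the Euler--Lagrange equations gives
\[
\int\nabla(\theta^\epsilon-\theta^0)\cdot\nabla w=-\epsilon\int\omega^\epsilon\,\pa_zw .
\]
By \eqref{curlid}, the field $\bphi\in V_\eta$ with curl $\omega^\epsilon$ therefore satisfies $\epsilon\varphi_1=\theta^\epsilon-\theta^0$. Using \eqref{curlid} again, the left-hand side of \eqref{stokes} equals
\[
-\int\nabla\theta^\epsilon\cdot\nabla\psi_1+\int\nabla(\theta^\epsilon-\theta^0)\cdot\nabla\psi_1=\ell(\psi_1).
\]
So $\bphi=K^\epsilon_\eta h$. Since $\min J_\epsilon=\frac12\ell(\theta^\epsilon)$, we have shown that
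\begin{equation}\label{rep}
\curl\bphi=\omega^\epsilon,\qquad\varphi_1=\frac{\theta^\epsilon-\theta^0}\epsilon,\qquad\langle K_\eta^\epsilon h,h\rangle=\frac2\epsilon(\min J_\epsilon-\min J_0).
\end{equation}

\emph{Step 2: Vertical translations.} Fix $\epsilon\in[0,9]$ and $\norm h=1$, and write $\theta=\theta^\epsilon$, $\omega=\omega^\epsilon$. We have $\norm{G(\cdot,z)}_{L^2(\setT)}\le2H^{1/2}$. With Poincar\'e's inequality in $z$ this gives $\norm{\nabla\theta}_2\le cH$. For $\sigma>0$ the function $\theta_\sigma:=\theta(x,z+\sigma)$ belongs to $Y_\eta$, and
\begin{align*}
J_\epsilon(\theta_\sigma)-J_\epsilon(\theta)\le{}&\int_{\{z<\sigma\}}G\,\pa_x\theta-\frac12(\pa_x\theta)^2+\int_\Sigma h_1(\theta_\sigma-\theta)\\
&-\int_{\{z>\sigma\}}\big(G(x,z-\sigma)-G(x,z)\big)\,\pa_x\theta\\
\le{}&\ 2H\sigma+2\sigma\norm{\nabla\theta}_2 .
\end{align*}
As $\theta$ minimizes the quadratic functional $J_\epsilon$, we conclude that
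\begin{equation}\label{savare}
\norm{\nabla(\theta_\sigma-\theta)}_2^2\le cH\sigma .
\end{equation}
Since $\theta_\sigma=0$ for $z>\eta-\sigma$, dividing by $\sigma$ and letting $\sigma\to0$ gives the Rellich inequality
\begin{equation}\label{rellich}
\int_\setT|\nabla\theta^\epsilon(x,\eta(x))|^2\,dx\le cH .
\end{equation}

\emph{Step 3: The vorticity.} The function $\omega_\sigma:=(\theta_\sigma-\theta)/\sigma\in Y_\eta$ is the mean of $\pa_z\theta_s$ over $0<s<\sigma$. By \eqref{savare},
\[
\norm{\omega-\omega_\sigma}_2+\sigma\norm{\nabla\omega_\sigma}_2\le c\,(H\sigma)^{1/2}.
\]
Functions in $Y_\eta$ vanish on at least half of each set $\setT\times(z,z+2A)$, so they satisfy Poincar\'e's inequality with a constant $c$. Taking $\sigma=1$ we get $\norm\omega_2\le cH^{1/2}$.

For dyadic $\sigma\le1$ let $\mathbb E_\sigma$ denote averaging over the dyadic squares of side $\sigma$ in $\Sigma$. Then
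\[
\norm{\omega-\mathbb E_\sigma\omega}_2\le c\,(H\sigma)^{1/2}.
\]
This implies $|\mathbb E_{\sigma/2}\omega-\mathbb E_\sigma\omega|\le c\,(H/\sigma)^{1/2}$. Since $|\mathbb E_1\omega|\le\norm\omega_2$, summation gives
\[
|\mathbb E_\sigma\omega|\le c_1(H/\sigma)^{1/2}\quad\text{everywhere}.
\]
At each point $\mathbb E_\sigma\omega$ is a linear functional of $h$. By Bessel's inequality the family $\omega^\bullet$ belonging to $h^1,\dots,h^m$ obeys the same pointwise bound. Hence
\[
\big|\{|\omega^\bullet|>2c_1(H/\sigma)^{1/2}\}\big|\le\frac\sigma{c_1^2H}\,\norm{\omega^\bullet-\mathbb E_\sigma\omega^\bullet}_2^2\le c\,m\,\sigma^2 .
\]
Together with $|\Omega_\eta|\le A$ this yields $\norm{\omega^\bullet}_{4,\infty}\le cH^{1/2}m^{1/4}$.

By \eqref{rep} we have $\pa_z\varphi_1=(\omega^\epsilon-\omega^0)/\epsilon$ and $\pa_x\varphi_2=\omega^\epsilon+\pa_z\varphi_1$. Lemma \ref{korn} now proves the asserted bound. The last sentence of the proposition follows from $|\Omega_\eta|\le A$ and from Lemma \ref{sup}, applied to linear combinations.
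\end{proof}

To compare different domains we identify $\HH_\eta$ with the fixed space $\HH:=\HH_1$ by the unitary map
\begin{equation}\label{ident}
(\bh,h_0)\mapsto\big(\eta(x)^{1/2}\,\bh(x,y\,\eta(x)),\,h_0\big),\qquad0<y<1 .
\end{equation}
Differentiating this map with respect to $\eta$ produces the operator
\[
\Z_\eta\bphi:=\eta^{-1}\big(z\,\pa_z\bphi+\tfrac12\bphi\big).
\]
Each component of $\bphi\in V_\eta$ vanishes at one end of every vertical segment of $\Omega_\eta$. Therefore
\begin{equation}\label{Z}
\norm{\Z_\eta\bphi}_2\le2\norm{\nabla\bphi}_2,\qquad\int_0^\eta\Z_\eta\bphi\cdot\bphi\,dz=\tfrac12|\tr\bphi|^2 .
\end{equation}

The following estimate is the main result of this section.

\begin{Proposition}\label{shape}
Let $0<\epsilon\le9$, $\zeta\in C^\infty(\setT)$, and $\dot K:=\frac d{ds}\big|_{s=0}K^\epsilon_{\eta+s\zeta}\in\mathcal L(\HH)$. Let $\beta\in W^{1,3}(\Omega_\eta)$ vanish at $z=0$, and set
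\[
X:=\norm{\nabla\beta}_{2,1}+\norm\beta_\infty,\qquad r:=\norm{\zeta-\beta(\cdot,\eta)}_\infty .
\]
Then for all orthonormal $h^1,\dots,h^m\in\HH$
\[
\sum_{i=1}^m|\langle\dot Kh^i,h^i\rangle|\le c\,\epsilon^{-2}H\,\big(m^{3/4}X+m\,r\big).
\]
\end{Proposition}
\begin{proof}
After transformation to $\Omega_1$, the functionals $J_\epsilon$ depend smoothly on $s$. By \eqref{rep} the map $s\mapsto K^\epsilon_{\eta+s\zeta}\in\mathcal L(\HH)$ is smooth. So we may again assume that the $h^i$ are regular.

We first consider one $h$, with $\norm h=1$. We keep the notation of the last proof and abbreviate $\omega:=\omega^\epsilon$ and $\varphi:=\varphi_1$. Subscripts $x,z$ denote derivatives.

\emph{Step 1: Hadamard's formula.} Let $\rho^\epsilon$ be the value of $(\theta^\epsilon_x)^2+(1+\epsilon)(\theta^\epsilon_z)^2$ on the wall. The derivative of $\min J_\epsilon$ consists of three parts.
\begin{itemize}
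\item The motion of the domain contributes $\int_\setT\zeta\,(\frac12\rho^\epsilon-G\theta^\epsilon_x)\,dx$.
\item The derivative of $\theta^\epsilon$ equals $-\zeta\theta^\epsilon_z$ on the wall. By the Euler--Lagrange equation and $\theta^\epsilon_x=-\eta_x\theta_z^\epsilon$ it contributes $-\int_\setT\zeta\,(\rho^\epsilon-G\theta^\epsilon_x)\,dx$.
\item Since $h$ is fixed in $\HH$, the field $\bh$ has the derivative $\dot\bh=-\zeta\Z_\eta\bh$. This contributes $\dot\ell(\theta^\epsilon)$, where $\dot\ell$ is the functional belonging to $(\dot\bh,0)$.
\end{itemize}
We have $\dot\ell(\varphi)=\int\dot\bh\cdot\bphi=\int\zeta\,\bh\cdot\Z_\eta\bphi$. Hence \eqref{rep} gives
\begin{equation}\label{hadamard}
\langle\dot Kh,h\rangle=-\int_\setT\zeta\,\frac{\rho^\epsilon-\rho^0}\epsilon\,dx+2\int_{\Omega_\eta}\zeta\,\bh\cdot\Z_\eta\bphi .
\end{equation}
By \eqref{Z} and Proposition \ref{reg}, the absolute values of the last term add up over the family to at most $c\,(X+r)\,\epsilon^{-1}H^{1/2}m^{3/4}$. By \eqref{rellich}, replacing $\zeta$ by $\beta(\cdot,\eta)$ in the first term costs at most $c\,\epsilon^{-1}Hmr$ in total.

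\emph{Step 2: A volume form without pressure.} Let
\[
\bPhi:=\big(2\omega\varphi_x-2\epsilon\varphi_x\varphi_z,\ \ \omega^2+2\omega\varphi_z+\epsilon(\varphi_x^2-\varphi_z^2)\big).
\]
We have $\omega^0=\omega-\epsilon\varphi_z$, and $\varphi_x=-\eta_x\varphi_z$ on the wall. Thus, on the wall,
\[
\bPhi\cdot(-\eta_x,1)=\omega^2+(1+\eta_x^2)\,\varphi_z\,(\omega+\omega^0)=\frac{\rho^\epsilon-\rho^0}\epsilon .
\]
Put $\nabla_\epsilon:=(\pa_x,(1+\epsilon)\pa_z)$. From $\Delta\varphi=-\omega_z$, and from the $z$-derivative of the equation $\dv\nabla_\epsilon\theta^\epsilon=h_1+G_x$, we obtain
\begin{equation}\label{omega}
\dv\bPhi=2\nabla\varphi\cdot\nabla_\epsilon\omega,\qquad\dv\nabla_\epsilon\omega=\pa_zh_1-\pa_xh_2 .
\end{equation}
The function $\beta$ vanishes at $z=0$, and $\beta\varphi$ vanishes on all of $\pa\Omega_\eta$. Integration by parts therefore gives
\begin{equation}\label{volume}
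\begin{aligned}
\int_\setT\beta\,\frac{\rho^\epsilon-\rho^0}\epsilon\,dx={}&\int_{\Omega_\eta}\nabla\beta\cdot\bPhi+2\int_{\Omega_\eta}h_1(\beta\varphi)_z-h_2(\beta\varphi)_x\\
&-2\int_{\Omega_\eta}\varphi\,\nabla\beta\cdot\nabla_\epsilon\omega .
\end{aligned}
\end{equation}

\emph{Step 3: Summation over the family.} We have $|\bPhi|\le c|\nabla\bphi|^2$ and $\norm{\bh^\bullet}_2\le m^{1/2}$. By H\"older's inequality in Lorentz spaces, the first two terms on the right of \eqref{volume} contribute at most
\begin{equation}\label{bound}
cX\norm{\nabla\bphi^\bullet}_{4,\infty}^2+cXm^{1/2}\big(\norm{\bphi^\bullet}_\infty+\norm{\nabla\bphi^\bullet}_2\big).
\end{equation}

For the last term we reflect to $\widetilde\Omega$. There $\theta^\epsilon$ and $h_1$ are even, $\omega$, $h_2$ and $\beta$ are odd, and the second equation in \eqref{omega} holds weakly. Let $B:=B(P,d(P)/2)$ and $B':=B(P,d(P)/4)$. In $B$ we split $\omega=\omega'+\omega''$, where $\omega''\in H^1_0(B)$ solves the same equation as $\omega$. Energy and interior estimates give
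\[
\norm{\nabla\omega''^{\,\bullet}}_{L^2(B)}\le\norm{\bh^\bullet}_{L^2(B)},\qquad\sup_{B'}|\nabla\omega'^{\,\bullet}|\le\frac c{d(P)}\fint_B|\omega^\bullet|+c\Big(\fint_B|\bh^\bullet|^2\Big)^{1/2}.
\]
With \eqref{hardy} it follows that
\begin{align*}
\fint_{B'}|\varphi^\bullet||\nabla\beta||\nabla\omega^\bullet|\le{}&c\,\big(\M_3(\nabla\varphi^\bullet)\;\M(\omega^\bullet)\;\M(\nabla\beta)\big)(P)\\
&+c\,\norm{\varphi^\bullet}_\infty\Big(\fint_B|\nabla\beta|^2\Big)^{1/2}\Big(\fint_B|\bh^\bullet|^2\Big)^{1/2}.
\end{align*}
We integrate with respect to $P$ over one period of $\widetilde\Omega$. By Fubini's theorem, the integral of the means over $B$ or $B'$ of a nonnegative periodic function is comparable to the integral of the function. So Proposition \ref{classical} bounds the contribution of the last term by \eqref{bound} as well. By Proposition \ref{reg}, \eqref{bound} is at most $c\,\epsilon^{-2}Hm^{3/4}X$.
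\end{proof}

Finally we remove the anisotropy to high order by Richardson extrapolation. Define $\mathcal P\in\mathcal L(V_\eta)$ by $a(\mathcal P\bphi,\bpsi)=\int\nabla\varphi_1\cdot\nabla\psi_1$. Then $0\le\mathcal P\le1$ and $K^\epsilon_\eta=(1+\epsilon\mathcal P)^{-1}K^0_\eta$. For $N\ge1$ let $\epsilon:=N^{-1/16}$ and
\[
K_N:=\sum_{j=1}^9(-1)^{j+1}\binom9jK_\eta^{j\epsilon}=\mathcal BK_\eta^0,\qquad\mathcal B:=1-\prod_{j=1}^9j\epsilon\mathcal P\,(1+j\epsilon\mathcal P)^{-1}.
\]
The second equality is a partial fraction decomposition. We have
\[
0\le1-\mathcal B\le\min(1/10,\ 9!\,\epsilon^9).
\]
Thus $a_N:=a(\mathcal B^{-1}\cdot,\cdot)$ is a scalar product on $V_\eta$ with $a\le a_N\le2a$, and
\begin{equation}\label{aN}
|(a-a_N)(\bphi,\bpsi)|\le cN^{-9/16}\norm{\nabla\bphi}_2\norm{\nabla\bpsi}_2,\qquad a_N(K_Nh,\bpsi)=\langle h,\bpsi\rangle .
\end{equation}
In particular $K_N$ is self-adjoint and nonnegative both in $\HH$ and in $(V_\eta,a_N)$. By linearity, Propositions \ref{reg} and \ref{shape} hold for $K_N$, with $\epsilon=N^{-1/16}$.

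With $\kappa_k:=2^{-k}$ we define cut-offs to high and to low frequencies by
\[
R_{N,k}:=\kappa_k^2\,(\kappa_k^2+K_N^2)^{-1},\qquad L_N:=1-R_{N,2N}.
\]
They are contractions in $\HH$ and in $(V_\eta,a_N)$. The operator $1-R_{N,k}$ maps $\HH$ into $V_\eta$ and vanishes on the orthogonal complement of $V_\eta$.

By \eqref{aN} we have $\langle R_{N,k}\bphi,\bphi\rangle=a_N(K_NR_{N,k}\bphi,\bphi)$. Moreover, the sums $\sum_k\kappa_k\lambda/(\kappa_k^2+\lambda^2)$ are bounded uniformly in $\lambda\ge0$. This gives the first of the following two estimates:
\begin{equation}\label{cut}
\sum_{k\ge1}\kappa_k^{-1}\langle R_{N,k}\bphi,\bphi\rangle\le c\,\norm{\nabla\bphi}_2^2,\qquad\norm{\nabla L_Nh}_3\le cH^{1/2}\,8^N\norm h .
\end{equation}
The second one is Proposition \ref{reg} with $m=1$, applied to $K_N(\kappa_{2N}^2+K_N^2)^{-1}h$.

\section{Main result}

We call the data $(\ff,g,\bu_0,\eta_0,\eta_1)$ \emph{admissible} if $\eta_0:\setT\to[0,\infty)$ is bounded and lower semicontinuous, $\bu_0\in L^2(\Omega_{\eta_0})$, $\eta_1\in L^2(\setT)$, and
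\[
\ff\in L^2_{\rm loc}\big([0,\infty),L^2(\Sigma)+L^\infty(\Sigma)\big),\qquad g\in L^2_{\rm loc}\big([0,\infty),L^2(\setT)\big).
\]
We need no compatibility condition, because the weak formulation sees only the action of $(\bu_0,\eta_1)$ on test functions.

Let $I:=(0,T)$. For a bounded, lower semicontinuous function $\eta:\bar I\times\setT\to[0,\infty)$ the set
\[
\OO_\eta:=\{(t,x,z)\mid t\in[0,T),\ 0\le z<\eta(t,x)\}
\]
is relatively open in $\bar I\times\overline\Sigma$. A \emph{test function} is a field $\bphi\in C^\infty(\bar I\times\overline\Sigma)^2$ such that $\dv\bphi=0$, $\varphi_2=0$ for $z=0$, and the support of $\varphi_1$ is a compact subset of $\OO_\eta$. Near and above the wall we then have
\[
\bphi=\xi\,\be_2,\qquad\xi(t,x):=-\int_0^\infty\pa_x\varphi_1\,dz .
\]
Test functions of this kind were used in \cite{CGH} to allow for contact. If $\inf\eta>0$, every smooth $\xi$ which has spatial mean zero and vanishes near $t=T$ occurs. As before, $u_2$ is extended by $0$ to $z<0$.

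\begin{Definition}
A couple $(\eta,\bu)$ is a weak solution of \eqref{fluid}--\eqref{data} in $I$ if the following holds.
\begin{itemize}
\item[(i)] $\eta:\bar I\times\setT\to[0,\infty)$ is bounded and lower semicontinuous, it belongs to $W^{1,\infty}(I,L^2(\setT))$, and $\eta(0,\cdot)=\eta_0$.
\item[(ii)] $\bu\in L^\infty(I,L^2(\Omega_{\eta(t)}))\cap L^2(I,H^1(\Omega_{\eta(t)}))$, $\dv\bu=0$, and $u_2=0$ for $z=0$.
\item[(iii)] The extension of $u_1$ by $0$ belongs to $L^2(I,H^1(\Sigma))$, and $\pa_t\eta=\lim_{z\nearrow\eta}u_2$ almost everywhere in $I\times\setT$.
\item[(iv)] For all test functions $\bphi$,
\begin{equation}\label{weak}
\begin{aligned}
&\int_I\iot-\bu\cdot\pa_t\bphi-\bu\cdot(\bu\cdot\nabla)\bphi+\nabla\bu:\nabla\bphi+\int_I\int_\setT-\pa_t\eta\,\pa_t\xi+W'(\eta)\,\xi\\
&\quad=\int_I\iot\ff\cdot\bphi+\int_I\int_\setT g\,\xi+\int_{\Omega_{\eta_0}}\bu_0\cdot\bphi(0,\cdot)+\int_\setT\eta_1\,\xi(0,\cdot).
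\end{aligned}
\end{equation}
\end{itemize}
\end{Definition}

The Jacobian identity in the proof of Lemma \ref{curl} shows that $\nabla\bu:\nabla\bphi$ may be replaced by $2D\bu:D\bphi$ in \eqref{weak}.

\begin{Theorem}\label{main}
For arbitrary admissible data there is a couple $(\eta,\bu)$ which is a weak solution of \eqref{fluid}--\eqref{data} in $(0,T)$ for every $T<\infty$. It has the following properties.
\begin{itemize}
\item[(a)] The area of $\Omega_{\eta(t)}$ is constant. If $E_0$ is the energy of the data, then for almost all $t$
\[
E(t)+\int_0^t\int_{\Omega_{\eta(s)}}|\nabla\bu|^2\le E_0+\int_0^t\int_{\Omega_{\eta(s)}}\ff\cdot\bu+\int_0^t\int_\setT g\,\pa_t\eta .
\]
\item[(b)] The estimate \eqref{goal} holds.
\item[(c)] For almost all $t$, the field $\bu(t,\cdot)$ is continuous in $\Omega_{\eta(t)}$, the extension of $u_1(t,\cdot)$ by $0$ is continuous in $\Sigma$, and the limit
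\[
b(t,x):=\lim_{z\nearrow\eta(t,x)}u_2(t,x,z)
\]
exists for every $x\in\setT$. Moreover,
\begin{equation}\label{kin}
\eta(t,x)=\eta_0(x)+\int_0^tb(s,x)\,ds\qquad\text{for all }t\ge0\text{ and all }x\in\setT .
\end{equation}
\end{itemize}
\end{Theorem}

\begin{Remark}\rm
The wall may have jumps and vertical slits, and it may touch the axis. By \eqref{kin} even the tip of a slit moves with the fluid. We do not prove uniqueness, propagation of smoothness, or convergence of solutions with bending as the thickness tends to zero. The three-dimensional problem and the true free surface, which also moves horizontally, are not covered.
\end{Remark}

\subsection{The regularized system}
We alternate between the fluid equations in a frozen domain and an update of the domain. A splitting scheme with a skew-symmetric convective term was used for walls with bending in \cite{MC}.

For $\bv,\bpsi\in V_\eta$ with $\bv$ bounded, let
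\[
\T_\bv\bpsi:=\big((\bv\cdot\nabla)\bpsi-(\tr\bv)\,\Z_\eta\bpsi,\ 0\big)\in\HH .
\]
By \eqref{Z} and the divergence theorem,
\begin{equation}\label{skew}
\norm{\T_\bv\bpsi}\le3\norm\bv_\infty\norm{\nabla\bpsi}_2,\qquad\langle\T_\bv\bpsi,\bpsi\rangle=0 .
\end{equation}

Let $n$ be a power of $2$, let $1/\tau$ be a large integer, and put $t_j:=j\tau$. We construct approximate solutions in $[0,n]$. Choose a smooth $\eta^0$ such that
\[
0<\eta^0(x)-\inf_y\big(\eta_0(y)+n|x-y|\big)<1/n .
\]
As $n\to\infty$, these functions converge to $\eta_0$ boundedly and pointwise, and their epigraphs converge in the Hausdorff distance. Let $\bu(0-):=(\bu_0|_{\Omega_{\eta^0}},\eta_1)$. We use the identification \eqref{ident} throughout.

Suppose that a smooth $\eta^j>0$ and $\bu(t_j-)\in\HH$ are given. In $[t_j,t_{j+1})$ we set $\eta_n(t):=\eta^j$, and all operators refer to this wall. Let $\bu(t_j+)$ be the orthogonal projection of $\bu(t_j-)$ onto the closure of $V_{\eta^j}$. Starting from this value we solve
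\begin{equation}\label{step}
\langle\pa_t\bu,\bpsi\rangle+a(\bu,\bpsi)+\langle\T_\bv\bu,\bpsi\rangle=\langle F,\bpsi\rangle\qquad\text{for all }\bpsi\in V_{\eta^j},
\end{equation}
where
\[
\bv:=L_n\bu,\qquad F:=(\ff,\,g-W'(\eta^j)).
\]
The map $L_n$ is bounded from $\HH$ to $L^\infty$. In view of \eqref{skew}, the Galerkin method gives a solution in $L^2(t_j,t_{j+1};V_{\eta^j})\cap H^1(t_j,t_{j+1};V_{\eta^j}')$, as for the planar Navier--Stokes equations. Then we set $\bw^j:=\int_{t_j}^{t_{j+1}}\bv\,dt$ and choose a smooth $\eta^{j+1}>0$ with
\[
\norm{\eta^{j+1}-\max(\eta^j+\tr\bw^j,0)}_\infty\le\tau^2 .
\]
We write $\zeta^j:=\eta^{j+1}-\eta^j$ and
\[
\delta(t):=\norm{\nabla\bu(t)}_2^2,\qquad X(t):=\norm{\nabla\bv(t)}_{2,1}.
\]

Let $T\le n$ be an integer. Constants $C$ depend only on $T$ and the data. Constants $C_n$ depend on $n$ and the data, but not on $\tau$. Testing \eqref{step} with $\bu$ gives
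\begin{equation}\label{energy}
\frac12\norm{\bu(t)}^2+\int_0^t\delta\,ds\le\frac12\norm{\bu(0-)}^2+\int_0^t\langle F,\bu\rangle\,ds .
\end{equation}
Since $\norm\bv\le\norm\bu$, we also have $\norm{\eta_n(t)}_2\le\norm{\eta^0}_2+\int_0^t(1+\norm\bu)\,ds$. Gronwall's lemma yields
\begin{equation}\label{basic}
\sup_{[0,T]}\big(\norm\bu+\norm{\eta_n}_2\big)+\int_0^T\delta+\norm F^2\,dt\le C .
\end{equation}
So Section 2 applies with $A=C$. By Lemma \ref{sup} we have $\norm\bv_\infty\le CX$.

From \eqref{cut} we get $\norm{\zeta^j}_\infty\le C_n\tau\,(1+\norm{\eta^j}_\infty)^{1/2}$. Hence
\[
\norm{\eta^j}_\infty\le C_n,\qquad X\le C_n,\qquad\norm{\zeta^j}_\infty+\norm{\nabla\bw^j}_3\le C_n\tau .
\]
By Lemmas \ref{sup} and \ref{lorentz}(a), the function $w_2^j$ varies by at most $C_n\tau^{4/3}$ on vertical segments of length $C_n\tau$. Where $\eta^j+\tr\bw^j<0$ we have $\eta^j\le C_n\tau$, and hence $|\tr\bw^j|\le C_n\tau^{4/3}$. Altogether,
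\begin{equation}\label{incr}
|\zeta^j(x)-w_2^j(x,z)|\le C_n\tau^{4/3}\qquad\text{for }\eta^j(x)-2\norm{\zeta^j}_\infty\le z\le\eta^j(x).
\end{equation}

Finally, for $s<t$ in the same time step, testing \eqref{step} with $\bu(t)-\bu(s)$ gives
\[
\frac12\frac d{dt}\norm{\bu(t)-\bu(s)}^2\le\delta(s)+C_n\big(\delta(t)^{1/2}+\norm{F(t)}\big).
\]
Integrating in $t$ and $s$ we obtain
\begin{equation}\label{endpoint}
\sum_j\int_{t_j}^{t_{j+1}}\norm{\bu(t_{j+1}-)-\bu(s)}^2\,ds\le C_n\tau .
\end{equation}

We fix $\tau=\tau(n)$ so small that $C_n\tau^{1/3}\le1/n$ for each of the finitely many constants $C_n\ge1$ occurring in this section.

\subsection{The bound beyond the energy}
For $0<r\le1$ let $\varpi(r):=(\log(2/r))^{-1/16}$.

\begin{Proposition}\label{apriori}
For all $n\ge T$ and $0<r\le1$ we have
\[
\sup_{[0,T]}\norm{\eta_n}_\infty+\int_0^TX\,dt\le C,\qquad\int_0^T[\nabla\bv]_r\,dt\le C\varpi(r).
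\]
\end{Proposition}
\begin{proof}
Let $J=(t_i,t_{i'})\subset(0,T)$, and set
\[
H:=1+\max_{i\le j\le i'}\norm{\eta^j}_\infty,\qquad S:=\int_JX\,dt,\qquad M:=\int_J(1+\delta)\,dt .
\]
For $N\le n$ let $\delta_N:=\norm{\nabla(\bu-L_N\bu)}_2^2$. Our aim in Steps 1 and 2 is the estimate
\begin{equation}\label{key}
\int_J\frac{\delta_N}{1+\delta}\,dt\le CN^{-9/8}\,(1+HS).
\end{equation}
For $N<k\le2N$ put
\[
p_k:=R_{N,k}\bu,\qquad q_k:=\kappa_k^{-1}K_Np_k,\qquad e_k:=\langle p_k,\bu\rangle .
\]
We follow the evolution of the functional
\[
\Lambda:=\sum_{k=N+1}^{2N}\kappa_k\log\Big(1+\frac{Ne_k}{\kappa_k}\Big),\qquad\text{for which}\quad\varrho_k:=\frac{\pa\Lambda}{\pa e_k}=\Big(\frac1N+\frac{e_k}{\kappa_k}\Big)^{-1}.
\]
From $\log(1+y)\le y^{1/2}$ and \eqref{basic} we get $0\le\Lambda\le C$. By \eqref{cut} and the Cauchy--Schwarz inequality,
\begin{equation}\label{weights}
\frac{N^2}{C\,(1+\delta)}\le\sum_k\varrho_k\le N^2 .
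\end{equation}
Since $\varrho_k/\kappa_k\le1/e_k$, Lemma \ref{hilbert} applies with these weights. Let $\Pi$ be the projection from that lemma. Its rank is at most $2N$.

\emph{Step 1: Within a time step.} Testing \eqref{step} with $p_k\in V_{\eta^j}$ gives
\[
\frac12\frac{d\Lambda}{dt}=\sum_k\varrho_k\big(\langle F,p_k\rangle-a(\bu,p_k)-\langle\T_\bv\bu,p_k\rangle\big).
\]
We estimate the three terms in turn.

We have $\varrho_k\norm{p_k}\le\varrho_ke_k^{1/2}\le(N\kappa_k)^{1/2}$. So the force contributes at most $C\norm F$.

In $(V_{\eta^j},a_N)$ the commuting operators $R_{N,k}$ satisfy $0\le R_{N,2N}\le R_{N,k}\le1$. Hence
\[
a_N(\bu,p_k)\ge a_N(p_k,p_k)\ge\delta_N .
\]
With \eqref{aN} and Young's inequality this gives
\[
a(\bu,p_k)\ge\tfrac12\delta_N-CN^{-9/8}\delta .
\]

We have $\bu-p_k=\kappa_k^{-1}K_Nq_k$. So \eqref{skew} shows that
\[
\langle\T_\bv\bu,p_k\rangle=\kappa_k^{-1}\langle\T_\bv K_Nq_k,p_k\rangle .
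\]
By \eqref{skew} and Proposition \ref{reg}, the Hilbert--Schmidt norm of $\T_\bv K_N\Pi$ is at most $CXH^{1/2}N^{1/16+1/4}$. By Lemma \ref{hilbert} the convective terms contribute at most $CHN^{7/8}X$.

Using \eqref{weights}, we arrive at
\begin{equation}\label{inside}
\frac{d\Lambda}{dt}+\frac{N^2}C\,\frac{\delta_N}{1+\delta}\le C\norm F+CN^{7/8}(\delta+HX).
\end{equation}

\emph{Step 2: The update of the domain.} We keep $\bu(t_{j+1}-)\in\HH$ fixed and move the wall along $\eta^j+s\zeta^j$, $0\le s\le1$. The function
\[
\beta(x,z):=w_2^j\big(x,z-\norm{\zeta^j}_\infty\big)
\]
is defined below each of these walls and vanishes at $z=0$. By Lemma \ref{sup} and \eqref{incr},
\[
\norm{\nabla\beta}_{2,1}+\norm\beta_\infty\le CS_j,\qquad\norm{\zeta^j-\beta(\cdot,\eta^j+s\zeta^j)}_\infty\le C_n\tau^{4/3},
\]
where $S_j:=\int_{t_j}^{t_{j+1}}X\,dt$.

We order the eigenvalues of the self-adjoint operator $\Pi\dot K_N\Pi$ by decreasing modulus and apply Proposition \ref{shape} to the first $m$ eigenvectors. This shows that the $m$-th eigenvalue has modulus at most
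\[
CHN^{1/8}\big(m^{-1/4}S_j+C_n\tau^{4/3}\big).
\]
Hence the Hilbert--Schmidt norm of $\Pi\dot K_N\Pi$ is at most $CHN^{3/8}S_j+C_n\tau^{4/3}$. By Lemma \ref{hilbert},
\[
\Big|\frac{d\Lambda}{ds}\Big|=2\,\Big|\sum_k\frac{\varrho_k}{\kappa_k}\,\langle\dot K_Nq_k,p_k\rangle\Big|\le CHN^{7/8}S_j+C_n\tau^{4/3}.
\]
The subsequent projection does not increase any $e_k$, because $R_{N,k}$ is the identity on the orthogonal complement of $V_{\eta^{j+1}}$.

We add these estimates and \eqref{inside} over $J$. In view of $0\le\Lambda\le C$, \eqref{basic}, and the choice of $\tau$, we obtain \eqref{key}.

\emph{Step 3: Closing the estimate.} From now on $N$ and $N_0$ run through the powers of $2$. By \eqref{key} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\int_J(N\delta_N)^{1/2}\,dt\le CN^{-1/16}\big(M(1+HS)\big)^{1/2}.
\end{equation}
Let $U$ be a set of area at most $2^{-24N}$. By \eqref{cut} and H\"older's inequality,
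\[
\norm{\nabla L_{N'}\bu}_{L^2(U)}\le CH^{1/2}\,2^{-N}\qquad\text{for }N'\le N .
\]
If $N\ge n$, this applies to $\bv=L_n\bu$. If $N<n$, we write $\bv=L_N\bu+(\bu-L_N\bu)-(\bu-L_n\bu)$ and get
\[
\norm{\nabla\bv}_{L^2(U)}\le CH^{1/2}\,2^{-N}+\delta_N^{1/2}+\delta_n^{1/2}.
\]
Lemma \ref{lorentz}(c) now yields
\begin{equation}\label{small}
[\nabla\bv]_{2^{-12N_0}}\le CH^{1/2}\,2^{-N_0/2}+C\sum_{N_0\le N\le n}(N\delta_N)^{1/2}.
\end{equation}
We take $N_0=1$ and use Lemma \ref{lorentz}(d) and \eqref{tail}. This gives
\[
S\le CH^{1/2}M+C\big(M(1+HS)\big)^{1/2}.
\]
Since $S$ is finite, it follows that
\begin{equation}\label{linear}
S\le C\,(HM+M^{1/2}).
\end{equation}

It is essential that \eqref{linear} is linear in $H$. By \eqref{incr} we have $H\le2+\norm{\eta^i}_\infty+CS$. So there is $M_0>0$, independent of $n$, such that
\[
H\le2\norm{\eta^i}_\infty+C\qquad\text{whenever }M\le M_0 .
\]
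In a single time step the height grows by at most $C_n\tau\le1$. We split $(0,T)$ alternately into maximal, possibly empty, intervals $J$ with $M\le M_0$ and single time steps. By \eqref{basic} there are at most $C$ pieces. Hence $\eta_n\le C$ in $[0,T]$.

Now \eqref{linear} for $J=(0,T)$ gives $\int_0^TX\,dt\le C$. The last claim follows from \eqref{small} and \eqref{tail}.
\end{proof}

\subsection{Compactness}
We now write $\bu_n,\bv_n$ for the approximate velocities and let $n\to\infty$. We pass to subsequences without relabeling. By a diagonal argument they can be chosen independently of $T$.

\begin{Proposition}\label{compact}
There is a couple $(\eta,\bu)$ satisfying {\rm(i)--(iii)} of the definition and {\rm(b), (c)} of Theorem \ref{main}, such that $\int_\setT\eta(t)\,dx$ is constant and the following holds for a subsequence.
\begin{itemize}
\item[(1)] On each compact subset of $\OO_\eta$, the function $\eta_n-z$ has a positive lower bound independent of $n$, for large $n$.
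\item[(2)] $\eta_n(t)\to\eta(t)$ in $L^1(\setT)$ for all $t$, and $\bu_n,\bv_n\to\bu$ in $L^2(I\times\Sigma)$.
\item[(3)] $\nabla\bu_n\rightharpoonup\nabla\bu$ in $L^2(I\times\Sigma)$, and $\tr\bu_n\rightharpoonup\pa_t\eta$ in $L^2(I\times\setT)$.
\end{itemize}
\end{Proposition}
\begin{proof}
\emph{Step 1: The limit domain.} Let $0<t-s\le1$. Proposition \ref{apriori} and Lemma \ref{lorentz}(d) with $r=t-s$ give $\int_s^tX\le C\varpi(t-s)$. By \eqref{incr},
\begin{equation}\label{equi}
\norm{\eta_n(t)-\eta_n(s)}_\infty\le C\varpi(t-s)+C/n .
\end{equation}
By the theorems of Blaschke and Arzel\`a--Ascoli, the epigraphs $\{z\ge\eta_n(t,x)\}$ converge in the Hausdorff distance, uniformly in $t$. The limit is the epigraph of a bounded, lower semicontinuous function $\eta(t,\cdot)$, and $\eta(0,\cdot)=\eta_0$. By \eqref{equi} the map $t\mapsto\eta(t,\cdot)$ is continuous in the supremum norm. So $\eta$ is jointly lower semicontinuous, and (1) holds. Note that the teeth of a comb would be lost in this limit. We exclude this in Step 4.

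\emph{Step 2: The limit velocity.} By \eqref{cut} we have $\int_I\norm{\bu_n-\bv_n}^2\,dt\le C4^{-n}$. Both sequences obey the energy bounds. So they converge weakly in $L^2(I\times\Sigma)$ to a common limit, whose restriction to $\OO_\eta$ we call $\bu$. By (1) it satisfies (ii). The first components converge weakly in $L^2(I,H^1(\Sigma))$ to an extension $\bar u_1$ of $u_1$.

The estimates of Proposition \ref{apriori} and Lemma \ref{sup} bound time integrals of seminorms of $\bv_n$. By the lemmas of Mazur and Fatou they carry over to $\bu$ on compact subsets of $\OO_\eta$, and hence, by exhaustion, on $\OO_\eta$. This gives \eqref{goal} and
\begin{equation}\label{limmod}
\int_I[\nabla\bu]_r+\sup_{x,\ |z-z'|<r}|\bu(t,x,z)-\bu(t,x,z')|\;dt\le C\varpi(r),
\end{equation}
where $0\le z,z'<\eta(t,x)$. Here we use that $\bu(t,\cdot)$ is continuous for almost all $t$, by Lemma \ref{lorentz}(b). The integrand in \eqref{limmod} is monotone in $r$, so it tends to $0$ for almost all $t$. For these $t$ the limit $b(t,x)$ exists for every $x$.

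Likewise $\bar u_1(t,\cdot)$ is continuous in $\overline\Sigma$. Within distance $r$ of the epigraph of $\eta(t)$ we have $|v_{n,1}|\le c\,[\nabla\bv_n]_r$ for large $n$, by Lemma \ref{lorentz}(b). The same argument then shows that $\bar u_1(t,\cdot)$ vanishes on this epigraph for almost all $t$. Thus $\bar u_1$ is the extension of $u_1$ by $0$.

\emph{Step 3: Proof of \eqref{kin}.} Fix $x\in\setT$ and $r<1$. Let $I_r$ be the closed interval of length $r$ centered at $x$, and set
\[
\mu_n(t):=\min_{I_r}\eta_n(t),\qquad Q_n(t):=I_r\times(\mu_n(t)-r,\mu_n(t)).
\]
The increment $\mu_n(t_{j+1})-\mu_n(t_j)$ lies between the values of $\zeta^j$ at a minimum point of $\eta^{j+1}$ and at a minimum point of $\eta^j$ in $I_r$. At both points $0\le\eta^j-\mu_n(t_j)\le2\norm{\zeta^j}_\infty$. We use \eqref{incr} with $z=\mu_n(t_j)$, and then Lemma \ref{lorentz}(b) in $Q_n(t_j)$. Summing over $j$ we obtain
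\[
\Big|\mu_n(t)-\mu_n(0)-\int_0^t\fint_{Q_n(s)}v_{n,2}\;ds\Big|\le C\varpi(r)+C/n .
\]
By \eqref{equi} a further subsequence of $(\mu_n)$ converges uniformly to some $\mu^r$. The convergence of the epigraphs implies
\[
\min_{I_r}\eta(t)\le\mu^r(t)\le\inf_{\operatorname{int}I_r}\eta(t).
\]
In particular the limit squares lie below the wall. By weak convergence, Lemma \ref{lorentz}(b), and \eqref{limmod},
\[
\Big|\mu^r(t)-\mu^r(0)-\int_0^tu_2\big(s,x,\mu^r(s)-\tfrac r2\big)\,ds\Big|\le C\varpi(r).
\]
As $r\to0$, lower semicontinuity shows that $\mu^r(s)-r/2$ tends to $\eta(s,x)$ from below. Since $\bu\in L^1(I,L^\infty)$, dominated convergence gives \eqref{kin}.

\emph{Step 4: No area is lost.} For almost all $t$,
\[
b=\int_0^\eta\pa_zu_2\,dz=-\int_0^\infty\pa_x\bar u_1\,dz\qquad\text{almost everywhere in }\setT .
\]
Hence $b$ has mean zero, and $\int_\setT\eta(t)\,dx=\int_\setT\eta_0\,dx$ by \eqref{kin}. The same formula holds for $\tr\bu_n$. So $\tr\bu_n\rightharpoonup b=\pa_t\eta$, and $\pa_t\eta\in L^\infty(I,L^2(\setT))$ by \eqref{basic}.

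Since $\tr\bw^j$ has mean zero, \eqref{incr} gives $\int_\setT\eta_n(t)\,dx\to\int_\setT\eta_0\,dx$. Moreover $\liminf_n\eta_n(t)\ge\eta(t)$ pointwise. Together these facts imply $\eta_n(t)\to\eta(t)$ in $L^1(\setT)$. Consequently the weak limits of $\bu_n$ and $\nabla\bu_n$ vanish outside $\OO_\eta$, which proves (3).

\emph{Step 5: Strong convergence.} Fix $k$ and let $y_n:=(1-R_{1,k})\bu_n$. By \eqref{cut},
\[
\int_I\norm{\bu_n-y_n}^2\,dt\le C2^{-k}.
\]
We claim that the total variation of $y_n:I\to\HH$ is bounded by a constant $C(k)$. Testing \eqref{step} with $(1-R_{1,k})h$ and using \eqref{skew}, we get
\[
\norm{\pa_ty_n}\le C(k)\,\big(\delta^{1/2}+X+\norm F\big)
\]
within each time step. The projection at $t_{j+1}$ does not change $y_n$. By Proposition \ref{shape} with $\beta=0$ and $m=1$, the update of the wall changes $K_1$ by at most $C\norm{\zeta^j}_\infty$ in operator norm. So it changes $y_n$ by at most $C(k)\norm{\zeta^j}_\infty$. Since $\sum_j\norm{\zeta^j}_\infty\le C$, the claim follows. We conclude that
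\[
\int_0^{T-s}\norm{\bu_n(t+s)-\bu_n(t)}^2\,dt\le C2^{-k}+C(k)\,s .
\]

In the original variables, the integrand dominates the squared $L^2$ norm of
\[
\bu_n(t+s,x,z)-\gamma^{1/2}\,\bu_n(t,x,\gamma z),\qquad\gamma:=\eta_n(t,x)/\eta_n(t+s,x).
\]
On a compact subset of $\OO_\eta$, (1) and \eqref{equi} show that $\gamma\to1$ uniformly as $s\to0$ and $n\to\infty$. Since $\nabla\bu_n$ is bounded in $L^2$, the Kolmogorov--Riesz theorem gives $\bu_n\to\bu$ in $L^2$, locally in the interior of $\OO_\eta$. The same holds for $\bv_n$.

Finally, $\bv_n$ is bounded in $L^\infty(I,L^2)\cap L^1(I,L^\infty)$, and hence in $L^3(I\times\Sigma)$. Together with Step 4 this proves (2).
\end{proof}

\subsection{Limiting process}
\begin{proof}[Proof of Theorem \ref{main}]
It remains to show \eqref{weak} and the energy inequality. Let $\bphi$ be a test function. By Proposition \ref{compact}(1), for large $n$ we have $\bphi(t)\in V_{\eta^j}$ and $\tr\bphi(t)=\xi(t)$ for all $j$ and all $t\in[t_j,t_{j+1}]$. Moreover, the walls stay a fixed distance away from $z=0$ on all vertical lines on which $\bphi$ does not vanish identically.

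We test \eqref{step} with $\bphi$, integrate by parts in time, use \eqref{skew}, and sum over $j$. This gives
\begin{align*}
&\int_I\int_{\Omega_{\eta_n(t)}}-\bu_n\cdot\pa_t\bphi-\bu_n\cdot(\bv_n\cdot\nabla)\bphi+\nabla\bu_n:\nabla\bphi\;-\int_I\int_\setT\tr\bu_n\,\pa_t\xi\\
&\qquad=\int_I\langle F,\bphi\rangle\,dt+\langle\bu_n(0-),\bphi(0)\rangle+\mathcal E_n,
\end{align*}
with the error
\[
\mathcal E_n:=\sum_j\Big(\langle\bu_n(t_{j+1}-),d^j\rangle-\int_{t_j}^{t_{j+1}}\int_{\Omega_{\eta^j}}\tr\bv_n\;\bu_n\cdot\Z_{\eta^j}\bphi\Big).
\]
Here $d^j\in\HH$ is the difference of the images of $\bphi(t_{j+1})$ under \eqref{ident} for the walls $\eta^{j+1}$ and $\eta^j$.

Let $c(\bphi)$ denote constants depending on $\bphi$ but not on $n$. By Taylor's formula and \eqref{incr}, $d^j$ differs from
\[
\Big(\int_{t_j}^{t_{j+1}}\tr\bv_n\;\Z_{\eta^j}\bphi\,dt,\ 0\Big)
\]
by at most $c(\bphi)\,C_n\tau^{4/3}$ in $\HH$. With \eqref{endpoint} we obtain
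\[
|\mathcal E_n|\le c(\bphi)\,C_n\,(\tau^{1/3}+\tau^{1/2})\le c(\bphi)/n .
\]
All other terms converge by Proposition \ref{compact}. In particular $W'(\eta_n)\to W'(\eta)$ in $L^2(I\times\setT)$, because the $\eta_n$ are uniformly bounded. This proves \eqref{weak}.

For the same reasons $\int_0^t\langle F,\bu_n\rangle\,ds$ converges to
\[
\int_0^t\int_{\Omega_{\eta(s)}}\ff\cdot\bu+\int_0^t\int_\setT g\,\pa_t\eta-\int_\setT W(\eta(t))-W(\eta_0)\,dx .
\]
We multiply \eqref{energy} by a nonnegative function of $t$, integrate, and use weak lower semicontinuity. This gives the energy inequality for almost all $t$.
\end{proof}

\appendix
\section{Appendix}

\begin{Lemma}\label{lorentz}
Each $[\,\cdot\,]_r$ is a norm which is lower semicontinuous under convergence almost everywhere, and $[F]_{2r}\le2[F]_r$. With absolute constants $c$ the following holds.
\begin{itemize}
\item[(a)] $[F]_r\le c\,r^{1/3}\norm F_3$.
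\item[(b)] If $Q$ is a square of side $r$, $w\in W^{1,1}(Q)$, and $[\nabla w]_r<\infty$, then $w$ is continuous in $\overline Q$ and $\osc_Qw\le c\,[\nabla w]_r$.
\item[(c)] If $N$ and $N_0$ run through the powers of $2$, then
\[
[F]_{2^{-12N_0}}\le c\sum_{N\ge N_0}N^{1/2}\sup_{|U|\le2^{-24N}}\norm F_{L^2(U)}.
\]
\item[(d)] If $|\{F\ne0\}|\le A$ and $r^2\le A$, then $\norm F_{2,1}\le[F]_r+(\log(A/r^2))^{1/2}\norm F_2$.
\end{itemize}
\end{Lemma}
\begin{proof}
The general properties are standard, since the weight $s^{-1/2}\mathbf 1_{(0,r^2)}$ is nonincreasing. Claims (a) and (d) follow from H\"older's inequality. Claim (c) is the Cauchy--Schwarz inequality on the intervals $(2^{-48N},2^{-24N})$. Claim (b) is Stein's embedding \cite{St81}. It follows from
\[
\Big|w(P)-\fint_Qw\Big|\le c\int_Q\frac{|\nabla w(Y)|}{|P-Y|}\,dY,
\]
the Hardy--Littlewood rearrangement inequality, and $[\nabla w]_\rho\to0$ for $\rho\to0$.
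\end{proof}

The next lemma states that the transfers of energy across different frequencies are almost orthogonal, even after normalization.

\begin{Lemma}\label{hilbert}
Let $K$ be a bounded, self-adjoint operator in a real Hilbert space, let $u$ be a vector, and let $\kappa_k=2^{-k}$. Set
\[
p_k:=\kappa_k^2(\kappa_k^2+K^2)^{-1}u,\qquad q_k:=\kappa_k^{-1}Kp_k,\qquad e_k:=\langle p_k,u\rangle .
\]
Let $\Pi$ be the orthogonal projection onto the span of $p_k,q_k$, $N<k\le2N$. If $\lambda_k\ge0$ and $\lambda_ke_k\le1$, then for every bounded operator $Z$
\[
\Big|\sum_{k=N+1}^{2N}\lambda_k\langle Zq_k,p_k\rangle\Big|\le(3N)^{1/2}\,\norm{\Pi Z\Pi}_{\rm HS}.
\]
If $K$ depends differentiably on a parameter and $u$ is fixed, then $\dot e_k=-2\kappa_k^{-1}\langle\dot Kq_k,p_k\rangle$.
\end{Lemma}
\begin{proof}
Let $k\le l$. For real $y$ we have
\[
\frac{\kappa_k^2}{\kappa_k^2+y^2}\le1,\qquad\frac{\kappa_k\kappa_l\,y^2}{(\kappa_k^2+y^2)(\kappa_l^2+y^2)}\le\frac{\kappa_l}{\kappa_k}\,\frac{\kappa_k^2}{\kappa_k^2+y^2}.
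\]
By the spectral theorem, $0\le\langle p_k,p_l\rangle\le e_l$ and $0\le\langle q_k,q_l\rangle\le2^{k-l}e_k$. Therefore
\[
\Big\lVert\sum_k\lambda_k\,p_k\otimes q_k\Big\rVert_{\rm HS}^2=\sum_{k,l}\lambda_k\lambda_l\langle p_k,p_l\rangle\langle q_k,q_l\rangle\le\sum_{k,l}2^{-|k-l|}\le3N .
\]
The first claim is now the Cauchy--Schwarz inequality for Hilbert--Schmidt operators. The second one follows by differentiating $(\kappa_k^2+K^2)^{-1}$.
\end{proof}

Finally we state two classical results. Part (a) follows from the Hardy--Littlewood and Calder\'on--Zygmund theory for functions with values in a Hilbert space and from the Marcinkiewicz interpolation theorem; see \cite{St70}. The periodic case reduces to the planar one because the radii are bounded. Part (b) is Ne\v cas' inequality \cite{Ne}; its constant is invariant under dilations.

\begin{Proposition}\label{classical}
{\rm(a)} Let $r_0>0$, and let $\Psi\in C_0^\infty(\setR^2)$ have mean zero. For $F:\setT\times\setR\to\setR^m$, regarded as a periodic function, set
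\begin{gather*}
\M F(P):=\sup_{r\le r_0}\fint_{B(P,r)}|F|,\qquad\M_3F:=\big(\M(|F|^3)\big)^{1/3},\\
\mathcal SF(P):=\sup_{0<r_1<r_2\le r_0}\Big|\int_{r_1}^{r_2}\int F(P+rY)\,\Psi(Y)\,dY\,\frac{dr}r\Big| .
\end{gather*}
These operators are bounded in $L^{4,\infty}$, and $\M$ is bounded in $L^{2,1}$. The bounds depend only on $r_0$ and $\Psi$.

{\rm(b)} Let $U\subset\setR^2$ be a bounded Lipschitz domain and $\gamma\in L^3(U)$. If $\nabla\gamma=\dv\mathbf G$ for a matrix field $\mathbf G\in L^3(U)$, then
\[
\Big\lVert\gamma-\fint_U\gamma\Big\rVert_{L^3(U)}\le c(U)\,\norm{\mathbf G}_{L^3(U)} .
\]
\end{Proposition}

In Section 2 these operators are used with $r_0=2(A+2)$. They act on functions extended by $0$ outside $\widetilde\Omega$, and $\mathcal S$ is applied to each component of the kernel $\Psi$.

\end{document}
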